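# Invariant relations and closed-form solutions of the Euler–Poisson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the heavy rigid bodies whose Euler–Poisson equations have an invariant algebraic surface on some level of the three classical integrals. Apart from the cases of Euler, Lagrange, Kowalevski and Goryachev–Chaplygin, only the Hess–Appel'rot case occurs, and there the Hess relation is the only one. The degree and the level are arbitrary, and the coefficients may depend on time. For almost every body we also prove that there are no invariant algebraic curves. The permanent rotations are then the only motions expressible by classical functions.

**Contents**

1. Introduction. From the Hess–Appel'rot relation to all invariant relations.
2. The Euler–Poisson equations and their invariant subvarieties.
3. The cone at infinity.
4. Divisors on a level variety.
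5. Bodies with three different moments of inertia.
6. Uniqueness of the Hess–Appel'rot relation.
7. Symmetric bodies and a Toda lattice.
8. Kowalevski exponents of a general body.
9. Invariant curves of a general body.
10. Solutions in closed form.

References.

## 1. Introduction. From the Hess–Appel'rot relation to all invariant relations

Shortly after Kowalevski's memoir [16], Hess [10] and Appel'rot [1] found a heavy body of a new kind. It has no fourth integral, but a linear relation among the momenta is preserved by the motion. On this relation the problem reduces to elliptic functions and a Riccati equation.

A long search for further invariant relations followed. It produced the Goryachev–Chaplygin case and the particular solutions of Bobylev, Steklov, Goryachev, Chaplygin, Grioli, Dokshevich and others (see [5, 8, 9]). All of them require a special body. For an arbitrary body, only Staude's permanent rotations [20] have been found.

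Dragović and Gajić [7] extended the Hess–Appel'rot system to all dimensions. They also characterized it, by conditions on Kowalevski exponents, among perturbations of the Lagrange top. In that characterization the invariant relation is prescribed. Two classical questions lie behind it: *which bodies have an algebraic invariant relation at all, and which motions can be found in closed form?*

The corresponding question for first integrals is settled. Husson [12] treated algebraic integrals and Ziglin [23] meromorphic ones; a proof by differential Galois theory is in [17]. These theorems do not exclude isolated invariant surfaces, as the Hess–Appel'rot case shows. Results on partial integrability have assumed a special form of the relation. Examples are Chaplygin's study of linear relations [6] and the recent memoir of Moulin-Ollagnier, Popov and Strelcyn [19] on partial integrals which do not depend on all the variables.

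Here we make no such assumption, and prove three theorems.

- Outside the four integrable cases, every invariant algebraic surface in a level of the classical integrals is given by the Hess relation (Theorem 1).
- For almost every body, no level contains an invariant algebraic curve (Theorem 2).
- Outside the integrable cases, a solution in closed form is either a Hess motion or runs along an algebraic curve. For almost every body it is a permanent rotation (Theorem 3).

In the language of differential algebra, almost every heavy top is strongly minimal on every level. Jaoui [14] proved strong minimality for vector fields with generic coefficients, a class which excludes the Euler–Poisson equations. We do not list the invariant curves of special bodies.

Section 2 contains the definitions and the statements of Theorems 1 and 2. In Sections 3 and 4 an invariant surface is replaced by a polynomial, whose leading form is then studied at infinity. Theorem 1 is proved in Sections 5–7, Theorem 2 in Sections 8 and 9, and Theorem 3 in Section 10.

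Several ingredients are borrowed. The balances and exponents are Kowalevski's [16], in Yoshida's terminology [22]. The obstruction in Section 5 is the classical logarithmic term in her expansions (see [8], and [4] for the Hess case). Lemma 3 is the Lagutinskii–Levelt argument [18]. The Goryachev–Chaplygin top was related to the Toda lattice by Bechlivanidis and van Moerbeke [3]. Sums of residues were used to exclude elliptic solutions by Hone [11]. Invariant subvarieties over differential fields come from Umemura's work on the first Painlevé equation [21].

## 2. The Euler–Poisson equations and their invariant subvarieties

We write the equations as
$$
\dot M=M\times\Omega+\Gamma\times\chi,\qquad \dot\Gamma=\Gamma\times\Omega,\qquad \Omega=JM. \tag{1}
$$
The inertia operator $I=J^{-1}$ is real, symmetric and positive definite, and $\chi\in\mathbb R^3$. The variables are complex, and the scalar product is extended bilinearly. For a vector $a$ we put $a_\pm=a_1\pm ia_2$.

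Fix $h,c\in\mathbb C$. The *level variety* $X=X_{h,c}$ is given by
$$
H:=\tfrac12\langle M,JM\rangle+\langle\Gamma,\chi\rangle=h,\qquad \langle M,\Gamma\rangle=c,\qquad\langle\Gamma,\Gamma\rangle=1. \tag{2}
$$

The Euler case is $\chi=0$. Suppose that $\chi\ne0$ and that $\langle M,JM\rangle$ is proportional to $\langle M,M\rangle$ on $\chi^\perp$. In a suitable frame,
$$
J=\begin{pmatrix}J_1&0&J_{13}\\0&J_1&0\\J_{13}&0&J_3\end{pmatrix},\qquad \chi=(0,0,z_0). \tag{3}
$$
This is the Lagrange case if $J_{13}=0$, and the *Hess–Appel'rot case* otherwise. Here $\dot M_3=-J_{13}M_2M_3$.

From now on the Euler and Lagrange cases are excluded. We call the body *symmetric* if $J$ has a multiple eigenvalue. Then we may take
$$
J=\operatorname{diag}(J_1,J_1,J_3),\quad J_1\ne J_3,\qquad\chi=(x_0,0,z_0),\quad x_0\neq0. \tag{4}
$$
The Kowalevski case is $J_3=2J_1$, $z_0=0$. The Goryachev–Chaplygin case is $J_3=4J_1$, $z_0=0$, *together with* $c=0$.

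**Definition 1.** Let $(K,\partial)$ be an algebraically closed differential field whose constants contain $\mathbb C$. Let $\delta$ be the derivation of $K[M,\Gamma]$ which extends $\partial$ and acts on $M,\Gamma$ by (1). An irreducible subvariety of $X$ over $K$ is *invariant* if its ideal is stable under $\delta$.

For $K=\mathbb C$ this is invariance under the flow. If $K$ is a field of functions of $t$, the defining relations may depend on time.

**Theorem 1.** *Exclude the cases of Euler, Lagrange, Kowalevski and Goryachev–Chaplygin. If $X_{h,c}$ contains an invariant surface $S$ over some $K$, then the body is a Hess–Appel'rot body and $\langle M,\chi\rangle=0$ on $S$.*

Call a body *general* if its principal moments $I_1,I_2,I_3$ and the coordinates of $\chi$ in the principal axes are algebraically independent over $\mathbb Q$. Almost every body is general.

**Theorem 2.** *For a general body, no level $X_{h,c}$ contains an invariant curve or an invariant surface, over any $K$.*

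Two elementary facts will be used repeatedly. The first is the identity
$$
\langle a,Ja\rangle\langle b,Jb\rangle-\langle a,Jb\rangle^2=\det J\cdot\langle a\times b,I(a\times b)\rangle, \tag{5}
$$
which also holds with $I$ and $J$ exchanged. The second uses reality.

**(R)** If $n\ne0$ is isotropic and orthogonal to $\chi$, then $n,\bar n$ span $\chi^\perp$. Hence a real quadratic form vanishing at $n$ is proportional to the scalar product on $\chi^\perp$.

## 3. The cone at infinity

Give $M$ weight 1 and $\Gamma$ weight 2. Let $X_0$ be the cone obtained by replacing the right sides of (2) by zero. Put $R=K[X]$ and $R_0=K[X_0]$. Denote by $\delta_0$ the $K$-*linear* derivation of $R_0$ given by (1). It raises weights by one.

For $\xi,\eta\in K^2$ define a vector $\xi\eta$ by
$$
(\xi\eta)_+=\xi_1\eta_1,\qquad(\xi\eta)_-=-\xi_2\eta_2,\qquad(\xi\eta)_3=\tfrac12(\xi_1\eta_2+\xi_2\eta_1).
$$
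The map $M=\xi\eta$, $\Gamma=\xi\xi$ makes $\{\xi\ne0\}$ an unramified double covering of
$$
\{\Gamma\ne0,\ \langle\Gamma,\Gamma\rangle=\langle M,\Gamma\rangle=0\}.
$$
In these variables
$$
H=T(\xi,\eta)+V(\xi),\qquad T=\tfrac12\langle\xi\eta,J(\xi\eta)\rangle,\qquad V=\langle\xi\xi,\chi\rangle,
$$
and (1) lifts to
$$
i\dot\xi_1=H_{\eta_2},\qquad i\dot\xi_2=-H_{\eta_1},\qquad i\dot\eta_1=H_{\xi_2},\qquad i\dot\eta_2=-H_{\xi_1}. \tag{6}
$$

**Lemma 1.** *The ring $R_0$ is a domain, and it is the graded ring of $R$ for the weight filtration. The variety $X$ is an irreducible normal threefold.*

*Proof.* By (5), $H=0$ is a smooth conic in $\eta$ for generic $\xi$. The form $\langle M,JM\rangle$ vanishes on no plane, so $H$ has no factor depending only on $\xi$. Thus $H(\xi,\eta)$ is irreducible.

The part $\Gamma=0$ of $X_0$ has dimension two. Hence $X_0$ is an irreducible, generically reduced complete intersection, and so it is reduced. The leading forms of (2) are a regular sequence. This gives $\operatorname{gr}R=R_0$, and $R$ is a domain.

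The singular points of $X$ are equilibria of (1). They satisfy $\Omega=\lambda\Gamma$ and $\chi=(\lambda^2I+\mu)\Gamma$ for some scalars $\lambda,\mu$. If $\lambda^2I+\mu$ is invertible, then $\langle\Gamma,\Gamma\rangle=1$ confines $(\lambda,\mu)$ to a curve. Otherwise $\lambda\ne0$, $\mu=-\lambda^2I_j$, and $\chi$ is orthogonal to the eigenspace of $I_j$. This eigenspace is a line, since the Lagrange case is excluded. So there are at most two $\Gamma$ for each $\lambda$ and $j$.

Thus the singular locus has dimension at most one, and the complete intersection $X$ is normal. $\square$

We write $\deg F$ for the weighted degree of $F\in R$, and $F_0\in R_0$ for its leading form. The *cone* of a subvariety of $X$ is the common zero set of the leading forms of its ideal. The cone of an invariant subvariety is invariant under $\delta_0$. The zero set of $F_0$ is the union of the cones of the components of $F=0$.

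**Note.** A statement about $\delta_0$ and finitely many polynomials involves only a finitely generated subfield of $K$. Such a field embeds in $\mathbb C$ with $i$ and the parameters of the body fixed. In proving such statements we therefore take $K=\mathbb C$.

**Lemma 2.** *Let $P,G\in R_0$, where $G$ does not vanish identically on $\{\Gamma=0\}$. If $\delta_0(P/G)=\lambda_0\in K$, then $\lambda_0=0$.*

*Proof.* On $\Gamma=0$ we have the Euler equations with zero energy. Their general solution is an elliptic or trigonometric function of $t$. Along it, $P/G=\lambda_0t+\text{const}$ has a period. $\square$

**Lemma 3.** *Let $W$ be a germ of a vector field on $(\mathbb C^2,0)$ which vanishes at $0$ and has eigenvalues $\mu_1,\mu_2$. Let $W\varphi=a\varphi$, where $a$ and $\varphi\ne0$ are holomorphic.*

a) *We have $a(0)=n_1\mu_1+n_2\mu_2$, where $n_1,n_2\ge0$ are integers whose sum is the multiplicity of $\varphi$ at $0$.*

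b) *Let $\mu_1,\mu_2$ be independent over $\mathbb Q$. Let $f$ have multiplicity one, with $Wf=bf$ and $b(0)=\mu_1$. Then $n_1$ is the order of $\varphi$ along $f=0$.*

*Proof.* The lowest homogeneous part of $\varphi$ is an eigenfunction of the linear part of $W$. This gives a).

In b), $W$ is formally linearizable, and $Wg=a-a(0)$ has a formal solution. Then $e^{-g}\varphi$ is an eigenfunction of $W$, hence a multiple of $z_1^{n_1}z_2^{n_2}$ in the linearizing coordinates. In the same way, $f$ equals $z_1$ up to a unit. $\square$

## 4. Divisors on a level variety

A surface in $X$ need not be given by one equation. We now measure this defect.

Let $Q$ be the sphere $\langle\Gamma,\Gamma\rangle=1$, and let $\pi:X\to Q$ be the projection. Its fibres are affine conics. For $e=\pm1$ consider the lines
$$
\ell_e=\{\Gamma_-=0,\ \Gamma_3=-e\},\qquad \ell_e'=\{\Gamma_+=0,\ \Gamma_3=e\}.
$$
The classes of $\ell_1$ and $\ell_{-1}$ are the two generators of $\operatorname{Pic}Q=\mathbb Z$, and
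$$
\operatorname{div}\frac{\Gamma_+}{\Gamma_3+e}=\ell'_e-\ell_e. \tag{7}
$$

Let $\mathcal G$ be the group generated by the following maps:

- the real reflections which preserve $J$ and $\chi$, acting on both $M$ and $\Gamma$;
- the map $(M,\Gamma)\mapsto(-M,\Gamma)$, if $c=0$.

This group is finite and acts on $X$. Each generator reverses the vector field (1).

**Lemma 4.** *Let $\Sigma\subset Q$ be an irreducible curve with $\pi^{-1}(\Sigma)$ reducible. Then $\pi^{-1}(\Sigma)$ has two components, both defined over $\mathbb C$. Either an element of $\mathcal G$ exchanges them, or the body is a Hess–Appel'rot body and one of them lies in $\langle M,\chi\rangle=0$.*

*Proof.* The hypothesis means that the conic over $K(\Sigma)$ splits into two distinct lines. Put
$$
N=\langle\Gamma,I\Gamma\rangle,\qquad U=h-\langle\Gamma,\chi\rangle.
$$

Suppose $N=0$ on $\Sigma$. The quadratic part of the conic has kernel $I\Gamma$, and $H(M+sI\Gamma,\Gamma)=H(M,\Gamma)+sc$. For $c\ne0$ the conic is a parabola, which does not split. For $c=0$ the two lines are parallel, and $M\mapsto-M$ exchanges them.

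Now let $N\not\equiv0$. Writing $M=(c/N)I\Gamma+M'$ with $M'\perp\Gamma$, we get the conic
$$
\langle M',JM'\rangle=2U-c^2/N.
$$
By (5), it splits exactly when
$$
2UN=c^2\ \text{ on }\Sigma\qquad\text{and}\qquad N=L^2\ \text{ for some }L\in K(\Sigma). \tag{8}
$$
In particular $\Sigma$ is defined over $\mathbb C$. The two lines are
$$
\Gamma\times JM'=\pm\sqrt{-\det J}\,L\,M'. \tag{9}
$$

*The function $U$ is constant on $\Sigma$.* Otherwise $c\ne0$, and at some place of $\Sigma$ the function $U$ has a pole while $N$ vanishes. There $\Gamma$ tends to infinity in an isotropic direction $n$ with $\langle n,In\rangle=0$.

If $\langle n,\chi\rangle=0$, then (R) gives $N=\text{const}+\langle\chi,\Gamma\rangle\langle\chi',\Gamma\rangle$ on $Q$. The vector $\chi'$ is real, and it is not proportional to $\chi$ because the Lagrange case is excluded. Thus $\langle n,\chi'\rangle\ne0$, and $N$ has a pole, a contradiction.

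So $\langle n,\chi\rangle\ne0$, and $z=1/U$ is a local equation of the conic at infinity of $Q$. The curve $\Sigma$ satisfies $z^2N=c^2z^3/2$. If $I$ has simple spectrum, then $z$ and $z^2N$ are local coordinates. In the case (4), $z$ and $w=z\Gamma_3$ are local coordinates, and $z^2N=I_1z^2+(I_3-I_1)w^2$. In both cases $z$ is a local parameter on each branch of $\Sigma$. Hence $N=c^2z/2$ has a simple zero, contrary to (8).

Take the third axis along $\chi$. We have shown that $\Gamma_3$ equals a constant $g$ on $\Sigma$.

*The case $g^2=1$.* Then $\Sigma$ is a line $(0,0,g)+sn$ with $n=(1,\pm i,0)$. The discriminant of $N$ as a polynomial in $s$ vanishes, so (5) gives $\langle n,Jn\rangle=0$. By (R), this is the Hess–Appel'rot case.

The function $N$ is not constant on $\Sigma$, since otherwise $n$ would be an eigenvector of $I$. Hence (8) gives $c=U=0$. One of the two components is then $M\parallel n$, and on it $M_3=0$.

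*The case $g^2\ne1$.* Then $\Sigma$ is a smooth conic. The function $L$ is regular on it, with at most simple poles at infinity. So $L=l_0+l_1\Gamma_1+l_2\Gamma_2$.

Rotate the frame about $\chi$ so that $I_{12}=0$. The polynomial $N-L^2$ is a constant multiple of $\Gamma_1^2+\Gamma_2^2+g^2-1$. This gives $l_1l_2=0$, say $l_2=0$, and then $gI_{23}=0$. If $g=0$, it also gives $l_0^2=I_{22}$, $l_1=0$ and $I_{11}=I_{22}$, so a further rotation makes $I_{23}=0$.

In both situations the reflection of the second coordinate belongs to $\mathcal G$ and preserves $\Sigma$ and $L$. It changes the sign of the vector product, so it exchanges the lines (9). $\square$

Since $\mathcal G$ reverses time, we must be able to reverse time in $K$. The domain $K\otimes_{\mathbb C}K$ carries the derivation $\partial\otimes1-1\otimes\partial$. Pass to the algebraic closure of its fraction field, identify $K$ with $K\otimes1$, and write $a^*=1\otimes a$. If $S$ is invariant and $g\in\mathcal G$ reverses (1), then $g(S^*)$ is invariant.

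**Proposition 1.** *Let $S$ be an invariant surface. After an extension of $K$, there are $F\in R$, $k\ge0$ and $e=\pm1$ such that*
$$
\operatorname{div}F=D+k\,\pi^*\ell_e, \tag{10}
$$
*where $D$ is effective, contains $S$, and has only invariant components. In the cases (3) and (4) we have $k=0$ and*
$$
\delta F=(\langle\lambda,M\rangle+\lambda_0)F,\qquad\lambda\in K^3,\quad\lambda_0\in K. \tag{11}
$$

*Proof.* The generic fibre of $\pi$ is a smooth affine conic, so its class group is finite. Hence a positive multiple $mS$ is linearly equivalent to a divisor $E$ whose components lie over curves in $Q$. An irreducible $\pi^{-1}(\Sigma)$ is a rational multiple of $\pi^*\Sigma$. By Lemma 4, after increasing $m$, we may therefore take $E$ defined over $\mathbb C$.

For $g\in\mathcal G$ put $S_g=g(S)$ if $g$ preserves (1), and $S_g=g(S^*)$ if it reverses (1). These surfaces are invariant, and by Lemma 4
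$$
m\sum_g S_g\sim\sum_g gE=\pi^*E_0+E_1.
$$
Here $E_0$ and $E_1$ have rational coefficients. The term $E_1$ occurs only in the Hess–Appel'rot case, and it is supported on $M_3=0$. By averaging, we may take $E_0$ to be $\mathcal G$-invariant.

The components of $M_3=0$ are invariant in that case, and $m'\operatorname{div}M_3-E_1$ is effective for large $m'$. Adding this divisor and clearing denominators, we get (10).

In the cases (3) and (4), $\mathcal G$ contains a reflection. It acts as $-1$ on $\operatorname{Pic}Q$, so the class of $E_0$ is zero and $k=0$. All components of $\operatorname{div}F$ are then invariant, so $\delta F/F$ has no poles. By normality it belongs to $R$, and its degree is at most one. $\square$

## 5. Bodies with three different moments of inertia

**Proposition 2.** *If $J$ has simple spectrum and the body is not a Hess–Appel'rot body, then $X$ has no invariant surface.*

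*Proof.* Suppose there is one, and take $F$ as in (10).

*Step 1: $\deg F>k$.* Define the degree of an $n$-dimensional affine scheme $Y$ as $\lim n!\,j^{-n}\dim K[Y]_{\le j}$. It is additive over the components of top dimension, counted with multiplicities.

The degree of $X$ is $2\cdot3\cdot4/2^3=3$, so the divisor of $F$ has degree $3\deg F$. The scheme $\pi^{-1}(\ell_e)$ is given in the variables $M,\Gamma_+$ by equations of degrees 2 and 3 with coprime leading forms. Its degree is $2\cdot3/2=3$. Thus $3\deg F=\deg D+3k$, and $d:=\deg F-k$ is positive.

*Step 2: a polynomial with invariant zero set.* By (7), the function $F'=F\,\Gamma_+^k/(\Gamma_3+e)^k$ has divisor $D+k\pi^*\ell'_e$. Taking leading forms, we see that
$$
\Phi=F_0/\xi_2^k=F_0'/\xi_1^k
$$
is regular on $\{H=0,\ \xi\ne0\}$ and homogeneous of degree $d$ in $\xi$.

The cones of $\pi^{-1}(\ell_e)$ and $\pi^{-1}(\ell_e')$ lie in $\xi_2=0$ and $\xi_1=0$ respectively. So the zero set of $\Phi$ is the preimage of the cone of $D$, and it is invariant under (6).

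Since $H^1(\mathbb P^1\times\mathbb A^2,\mathcal O(d-2))=0$, the function $\Phi$ is the restriction of a polynomial in $\xi,\eta$, homogeneous of degree $d$ in $\xi$. Choose this polynomial of least degree $m$ in $\eta$. Its top part $\Phi_m$ in $\eta$ is then not divisible by $T$. From now on $K=\mathbb C$.

*Step 3: a branch at $\eta=\infty$.* The conics $\langle M,M\rangle=0$ and $\langle M,JM\rangle=0$ meet transversally. Hence $T=0$ is a smooth irreducible curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. It meets $\Phi_m=0$, since the intersection number $2d+2m$ is positive.

Apply an element of $SL_2$ to $\xi$ and $\eta$, so that an intersection point $(u_0,v_0)$ is finite in the coordinates
$$
\xi=x(u,1),\qquad\eta=z^{-1}(v,1).
$$
On the surface $T(u,v)+z^2V(u)=0$, the function $z^m\Phi/x^d$ vanishes at $(u_0,v_0,0)$. It does not vanish identically on $z=0$. So there is an invariant analytic branch through this point which is not contained in $z=0$.

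Put $w=z^2$. Up to a common factor, equations (6) on $T+wV=0$ become
$$
u'=(u-v)T_v-2wV,\qquad v'=(v-u)(T_u+wV_u),\qquad w'=2w(T_u+wV_u).
$$
The curve $w=0$ is also invariant, so $(u_0,v_0,0)$ must be a singular point of this field. As $dT\ne0$, we get $u_0=v_0$. By the symmetry of $T$, we have $T_u=T_v=\kappa\ne0$ there.

In the local coordinates $a=u-v$ and $w$, the linear part is
$$
a'=2\kappa a-2V(u_0)w,\qquad w'=2\kappa w.
$$
The isotropic vector $n=\xi\xi$, with $\xi=(u_0,1)$, satisfies $\langle n,Jn\rangle=0$. Since the body is not a Hess–Appel'rot body, (R) gives $V(u_0)=\langle n,\chi\rangle\ne0$. So the linear part is a Jordan block.

The eigenvalues are equal and nonzero, so the field is analytically linearizable by Poincaré's theorem [13]. The orbits of the linear field outside $w=0$ are
$$
a/w=-\kappa^{-1}V(u_0)\log w+\text{const}.
$$
None of them is an analytic branch. Thus only one invariant branch passes through the point, a contradiction. $\square$

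## 6. Uniqueness of the Hess–Appel'rot relation

In this section the body is given by (3) with $J_{13}\ne0$.

**Lemma 5.** *Let $\Phi\in R_0$ be homogeneous of weight $d$, with $\delta_0\Phi=\langle\lambda,M\rangle\Phi$. Then $\Phi$ is a constant multiple of $M_3^d$.*

*Proof.* Assume $\Phi\neq0$. Let $Z$ be the part of $X_0$ where $M_3=0$ and $\Gamma_3\ne0$. On it
$$
(\Gamma_1,\Gamma_2)=\mu(-M_2,M_1),\qquad 2z_0\Gamma_3=-J_1(M_1^2+M_2^2),\qquad 4z_0^2\mu^2=-J_1^2(M_1^2+M_2^2).
$$
So $Z$ is irreducible. It contains the two points
$$
M=(0,1,0),\qquad\Gamma=-\frac{J_1}{2z_0}(\pm i,0,1). \tag{12}
$$

Near these points, $a=M_1/M_2$ and $b=M_3/M_2$ are coordinates on the quotient of $X_0$ by scaling. The field $W=\delta_0/M_2$ has linear part
$$
Wa=J_{13}a+(J_3-\tfrac12J_1)b,\qquad Wb=(-J_{13}\mp\tfrac i2J_1)b. \tag{13}
$$
The ratio of the eigenvalues is not real. Lemma 3, applied to $\Phi/M_2^d$ and $f=b$, gives
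$$
\lambda_2\mp\tfrac i2dJ_1=n_1(-J_{13}\mp\tfrac i2J_1)+n_2^\pm J_{13}.
$$
For both signs, $n_1$ is the order of $\Phi$ along $Z$. Subtracting the two equations and taking imaginary parts, we get $n_1=d$.

Fix a generic isotropic $\Gamma$. The fibre of $X_0$ over it is a smooth conic, on which $M_3$ has two simple zeros. Both lie in $Z$. On this conic $\Phi$ is a polynomial of degree at most $d$, and it vanishes to order $d$ at both points. So it is proportional to $M_3^d$. Hence $\Phi/M_3^d$ is a rational function of $\xi_1:\xi_2$.

At a pole of this function, $M_3$ would vanish on the whole fibre. The fibre would then be a line through the origin, which forces $\Gamma_3=0$. But for $\Gamma_3=0$ the fibre is $M_3(2J_{13}M_1+J_3M_3)=0$, which has a second component. So there is no pole, and the function is constant. $\square$

**Proposition 3.** *In the Hess–Appel'rot case, every invariant surface lies in $M_3=0$.*

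*Proof.* Take $F$ satisfying (11). By Lemma 5 we may normalize it as $F=M_3^d+P$ with $\deg P<d$. Then $\langle\lambda,M\rangle=-dJ_{13}M_2$, and
$$
\delta P+dJ_{13}M_2P=\lambda_0F.
$$
Let $P_{d-1}$ be the class of $P$ in weight $d-1$. The terms of weight $d$ give $\delta_0(P_{d-1}/M_3^d)=\lambda_0$, so $\lambda_0=0$ by Lemma 2.

If $P\ne0$, then $\delta_0P_0=-dJ_{13}M_2P_0$. By Lemma 5, $P_0$ is a multiple of $M_3^{\deg P}$, and this forces $\deg P=d$. Hence $P=0$ and $F=M_3^d$. $\square$

## 7. Symmetric bodies and a Toda lattice

Let the body be given by (4). Put
$$
x=i\kappa\xi_1,\quad y=\kappa\xi_2,\quad p=\xi_1\eta_2,\quad q=-\xi_2\eta_1,\qquad\kappa^2=4x_0/J_3.
$$
Then
$$
M_+=iqx/y,\qquad M_-=-ipy/x,\qquad M_3=\tfrac12(p-q). \tag{14}
$$
Let a prime denote $(4i/J_3)\delta_0$. Equations (6) become a generalized Toda lattice with zero energy:
$$
\begin{gathered}
x'=(p+\beta q)x,\quad y'=(\beta p+q)y,\quad p'=x^2+\nu xy,\quad q'=y^2+\nu xy,\\
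p^2+2\beta pq+q^2=x^2+2\nu xy+y^2.
\end{gathered}\tag{15}
$$
Here $\beta=2J_1/J_3-1$ and $\nu=iz_0/x_0$. We also put
$$
\varepsilon=\frac{1-\beta}{1+\beta}=\frac{J_3}{J_1}-1\ne0.
$$
Since $\beta^2\ne1$ and $\nu$ is imaginary, the quadric cone in (15) is nondegenerate. Its sections $x=0$ and $y=0$ are irreducible and invariant. Elements of $R_0$ are functions on this cone, with poles at most along these two sections.

**Lemma 6.** *If $0\ne\Phi\in R_0$ and $\delta_0\Phi=\langle\lambda,M\rangle\Phi$, then $\lambda_1=\lambda_2=0$.*

*Proof.* The quotient $\Phi'/\Phi$ has no pole along an invariant divisor. Among the three functions (14), only $M_+$ has a pole along $y=0$, and only $M_-$ has a pole along $x=0$. $\square$

For $J_3=4J_1$ and $z_0=0$, the Goryachev–Chaplygin function is
$$
G=J_1M_3(M_1^2+M_2^2)-x_0M_1\Gamma_3,\qquad\dot G=-J_1x_0M_2\langle M,\Gamma\rangle. \tag{16}
$$

**Lemma 7.** *Let $0\neq\Phi\in R_0$ be homogeneous of weight $d>0$, with $\delta_0\Phi=0$. Then $z_0=0$, and $J_3=2J_1$ or $J_3=4J_1$. In the last case, $3$ divides $d$ and $\Phi$ is a constant multiple of $G^{d/3}$.*

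*Proof. Step 1: the pendulum points.* Consider the conic $x=y=1$ in (15). By (14), the restriction of $\Phi$ to it is a polynomial of degree at most $d$ in $p,q$. This restriction is not zero, because the surface $x=y$ is not invariant. So it has at most $2d$ zeros. The conic has two points with $p=q$, and at one of them $\Phi$ has multiplicity at most $d$.

Near this point, $a=(p-q)/(p+q)$ and $b=\log(x/y)$ are coordinates on the projective quadric. Divide the field (15) by $(1+\beta)(p+q)/2$. The resulting field $W$ has linear part
$$
Wa=-a+\frac b{1+\nu},\qquad Wb=2\varepsilon a.
$$
Its eigenvalues are $-s$ and $s-1$, where
$$
s(s-1)=\frac{2\varepsilon}{1+\nu}.
$$
Lemma 3, applied to $\Phi/(p+q)^d$, gives
$$
d=n_1s+n_2(1-s),\qquad n_1+n_2\le d.
$$
The equality $n_1=n_2$ would give $n_1+n_2=2d$. Hence $s$ is rational. The inequality also excludes $0<s<1$. Consequently $\nu=0$, $\varepsilon>0$, and $1+8\varepsilon=(2s-1)^2$ is the square of a rational number. In particular, $\beta$ is rational and $|\beta|<1$.

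*Step 2: the sections $x=0$ and $y=0$.* Write $2\beta=\zeta+\zeta^{-1}$, where $\zeta$ is not real. Let $j$ be the order of $\Phi$ along $y=0$, and put $\psi=(\Phi/y^j)|_{y=0}$. On the invariant curve
$$
y=0,\qquad q=1,\qquad x^2=(p+\zeta)(p+\zeta^{-1})
$$
we have
$$
\frac{d\psi}\psi=-j\,\frac{(\beta p+1)\,dp}{x^2}.
$$
The residue at $p=-\zeta$ is $-j\zeta$. It must be an integer, so $j=0$. Then $\psi$ is constant on this curve, and $\Phi=c_1q^d$ on $y=0$, with $c_1\ne0$. In the same way, $\Phi=c_2p^d$ on $x=0$.

Thus $\Phi$ has no poles on the normal cone (15), and it is regular there. Evaluate it on the two lines $x=y=0$, $p=-\zeta^{\pm1}q$. This gives $\zeta^{2d}=1$.

So $2\beta$ is a rational algebraic integer, and $\beta\in\{0,\pm\frac12\}$. For $\beta=\frac12$ we have $1+8\varepsilon=11/3$, which is not a square. The values $\beta=0$ and $\beta=-\frac12$ give $J_3=2J_1$ and $J_3=4J_1$.

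In the last case $\zeta$ is a primitive cube root of unity, so $3$ divides $d$. We have shown that every nonzero integral of weight $d$ restricts on $y=0$ to a nonzero multiple of $q^d$. Hence all such integrals are proportional to $G^{d/3}$. $\square$

**Proposition 4.** *For a symmetric body, $X$ has an invariant surface only in the cases of Kowalevski and Goryachev–Chaplygin.*

*Proof.* Take $F$ satisfying (11). By Lemma 6,
$$
\delta F=(\lambda_3M_3+\lambda_0)F.
$$
Let $\tau$ be the reflection of the second coordinate. It reverses (1) and preserves $M_3$. So $F_0\cdot\tau F_0$ is an integral of positive weight, and Lemma 7 applies. It remains to exclude $J_3=4J_1$, $z_0=0$, $c\ne0$.

In that case $F_0$ divides a power of $G$. Hence it is nonzero on the conic $\Gamma=0$, $M_3=1$, $M_+M_-=-4$. There $F_0$ is a Laurent polynomial in $M_+$, and $\delta_0M_+=-3iJ_1M_+$. Therefore $\lambda_3\in\mathbb C$.

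Replacing $F$ by a suitable scalar multiple of $F\cdot\tau(F^*)$, we may assume
$$
F=G^m+P,\qquad\deg P<3m,\qquad\delta F=\lambda_0F.
$$
By (16),
$$
\delta P=\lambda_0F+mJ_1x_0c\,M_2G^{m-1}.
$$
The terms of weight $3m$ give $\lambda_0=0$, by Lemma 2. If $\deg P$ were $3m-1$ or $3m-2$, then $P_0$ would be an integral of that weight, contrary to Lemma 7. So $\deg P=3m-3$, and
$$
\delta_0\bigl(P_0/G^{m-1}\bigr)=mJ_1x_0c\,M_2. \tag{17}
$$

We show that (17) is impossible. For $\beta=-\frac12$ and $\nu=0$, the function $g=(p+q)x^2-p^3$ is an integral of (15). The substitution $p=-\theta'/\theta$ gives $\theta'''=g\theta$. So along every solution $p$ is meromorphic on the whole time plane. The same holds for $q$, and hence for $x^2=p'$ and $y^2=q'$.

Denote the time of (15) by $t$, and take the solution
$$
p=q=-2/t,\qquad x=y=\sqrt2/t.
$$
On it $M_2=-2/t$. Take a solution with $G\ne0$ which is close to it along $|t|=1$. After one turn, $p,q,x^2,y^2$ return to their initial values. By closeness, so do $x$ and $y$. Then (17) gives $\oint M_2\,dt=0$. But this integral is close to $-4\pi i$. $\square$

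Propositions 2, 3 and 4 together prove Theorem 1.

## 8. Kowalevski exponents of a general body

In this section and the next, the body is general and $I=\operatorname{diag}(I_1,I_2,I_3)$.

A *balance* is a nonzero pair $(M^0,\Gamma^0)$ such that $(M^0/t,\Gamma^0/t^2)$ solves (1):
$$
M^0+M^0\times\Omega^0+\Gamma^0\times\chi=0,\qquad2\Gamma^0+\Gamma^0\times\Omega^0=0. \tag{18}
$$
Every balance lies in $X_0$. We call it *of the first kind* if $\Gamma^0=0$, and *of the second kind* otherwise.

Its *Kowalevski matrix* is the Jacobian matrix of (1) at the balance plus $\operatorname{diag}(1,1,1,2,2,2)$. The eigenvalues are its *exponents*. They include $-1$, and their sum is 9. The differential of an integral of weight $k$, if nonzero, is a left eigenvector with eigenvalue $k$ [22].

**Lemma 8.** a) *The only equilibrium in $X_0$ is the origin.*

b) *The balances of the first kind are finite in number and independent of $\chi$. They satisfy $\langle M^0,\chi\rangle\ne0$, and their exponents are $-1,1,2,2,2,3$.*

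c) *There are eight balances of the second kind. As $\chi$ varies with $I$ fixed, their monodromy group is the symmetric group $S_8$.*

d) *Their exponents are $-1,2,3,4,s,1-s$, with $s\notin\mathbb Q$.*

*Proof.* a) At a nonzero equilibrium with $\Gamma=0$, $M$ is an eigenvector of $J$, so $H\ne0$. If $\Gamma\ne0$, then $\Omega=\lambda\Gamma$ and $\chi=(\lambda^2I+\mu)\Gamma$. Here $\lambda\ne0$, since $\chi$ is not isotropic. It follows that
$$
\langle\Gamma,\Gamma\rangle=\langle\Gamma,I\Gamma\rangle=\langle\Gamma,\chi\rangle=0,
$$
which is impossible for a general body.

b) Equations (18) give $\langle M^0,M^0\rangle=\langle M^0,JM^0\rangle=0$ and $\langle\Omega^0,\Omega^0\rangle=-1$. So $M^0$ lies in a finite set depending only on $I$, and $\langle M^0,\chi\rangle\ne0$.

The Kowalevski matrix is block triangular. Its $M$-block has eigenvalues $-1,2,2$, because of the two quadratic integrals of the Euler top. Its $\Gamma$-block is $\gamma\mapsto2\gamma+\gamma\times\Omega^0$. This has eigenvalues $1,2,3$, and $M^0$ is the eigenvector for 1.

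c) Let $\Gamma^0$ be proportional to $n=\xi\xi$. Put $N=\langle n,In\rangle$ and $w=n\times In$. Then $w\ne0$ and $n\times w=Nn$. The vector $\Omega^0$ is orthogonal to $n$ and to $In$. So (18) gives
$$
N\ne0,\qquad\Omega^0=-2w/N,\qquad\langle\Omega^0,\Omega^0\rangle=-4.
$$
The vector
$$
P(\xi)=N^2(M^0+M^0\times\Omega^0)=4Iw\times w-2NIw
$$
is a form of degree 8 in $\xi$, and it is orthogonal to $n$.

The form $P$ never vanishes. For $N\ne0$, its vanishing would give $\langle\Omega^0,\Omega^0\rangle=-1$. At the four zeros of $N$, it is a nonzero multiple of $n$.

Call the parameters *admissible* if $I$ is invertible with simple spectrum, $\chi$ is not isotropic, and $\chi$ is orthogonal to none of these four vectors $n$. For admissible parameters, each root of $\langle\chi,P(\xi)\rangle=0$ in $\mathbb P^1$ determines exactly one balance. This balance depends continuously on the root and the parameters.

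A fibre of the map $[P]:\mathbb P^1\to\mathbb P^2$ has at most two points, because $n\perp P$. It has only one point when $P$ is isotropic. If the map had degree two onto its image, its involution would therefore have four fixed points. So the map is birational onto a plane curve of degree 8. The monodromy group of the general line section of an irreducible plane curve is the full symmetric group [2, Ch. III, §1]. This proves c).

d) The three integrals give the exponents $2,3,4$, and the trace gives the form of the remaining two. If $s$ were rational for a general body, it would be constant under continuation in the parameters. By c), it would then be rational for every balance of the second kind and all admissible parameters.

A Hess–Appel'rot body is admissible, because $\langle n,n\rangle$, $\langle n,In\rangle$ and $\langle n,Jn\rangle$ have no common nonzero root. After scaling, the points (12) are balances. By (13), the ratio $s/(1-s)$ is not real there. $\square$

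**Note.** We use the same principle below. An algebraic relation over $\mathbb Q$ among the parameters and balances of a general body persists under continuation. By c), we may first permute the eight balances arbitrarily, keeping those of the first kind fixed. We may then pass to any admissible values of the parameters.

For a balance of the second kind, put
$$
B=\tfrac12\langle M^0,\Omega^0\rangle=-\langle\Gamma^0,\chi\rangle,\qquad
\Delta=B^2+\langle\Gamma^0,I\chi\rangle-4(I_1I_2+I_2I_3+I_3I_1).
$$
Complete $f_+=\Gamma^0$ and $f_0=-\Omega^0/2$ to a basis whose only nonzero scalar products are $\langle f_+,f_-\rangle=1$ and $\langle f_0,f_0\rangle=-1$. In the rest of this section the indices $+,0,-$ refer to this basis. We have
$$
f_+\times f_0=f_+,\qquad f_+\times f_-=f_0,\qquad f_0\times f_-=f_-.
$$
For some $A$, equations (18) give
$$
M^0=Af_++Bf_0,\qquad\chi=\chi_+f_++Af_0-Bf_-,\qquad M^0+M^0\times\Omega^0=-(I+B)\Omega^0. \tag{19}
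$$

**Example.** Let $\chi=(1,0,0)$, which is admissible. By (18) and (19), $(I_1+B)\Omega_1^0=0$. If $\Omega_1^0=0$, then (18) gives $\Omega_2^0\Omega_3^0=0$. So each balance of the second kind has one of three types:

1) $\Omega^0=(0,\pm2i,0)$, $\Gamma^0=2I_2(1,0,\mp i)$, $B=-2I_2$;
2) $\Omega^0=(0,0,\pm2i)$, $B=-2I_3$;
3) $B=-I_1$.

The types 1) and 2) occur with both signs. In all cases
$$
\Delta=B^2-I_1B-4(I_1I_2+I_2I_3+I_3I_1).
$$
It follows that $B\ne0$ and $\Delta\ne0$ for a general body.

**Lemma 9.** *Consider a solution of (1), (2) given by Puiseux series in $t$, with coefficients in a field of constants containing $\mathbb C$. Suppose $(tM,t^2\Gamma)$ has a balance as its value at $t=0$.*

a) *The solution is a Laurent series*
$$
M=\sum_{k\ge0}M^{(k)}t^{k-1},\qquad\Gamma=\sum_{k\ge0}\Gamma^{(k)}t^{k-2},\qquad M^{(1)}=\Gamma^{(1)}=0.
$$

b) *If $c=0$, then $M$ is odd and $\Gamma$ is even.*

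c) *For a balance of the second kind, all coefficients are complex, and*
$$
\Delta\,\Gamma^{(3)}=c\,(\operatorname{tr}I+B)\,\Omega^0. \tag{20}
$$

*Proof.* a) The least nonintegral order $k$ with a nonzero coefficient would be an exponent. By Lemma 8 there is no such order. For the second kind, 1 is not an exponent either.

For the first kind, $\Gamma^{(1)}=\alpha M^0$. So $Y=M\times\Gamma$ has at most a simple pole; let $\rho$ be its residue. We have
$$
\tfrac d{dt}\langle M,M\rangle=2\langle Y,\chi\rangle,\qquad\langle Y,Y\rangle=\langle M,M\rangle-c^2,\qquad\langle Y,M\rangle=0.
$$
The first identity shows that $\langle\rho,\chi\rangle=0$ and that $\langle M,M\rangle$ is regular. The other two then show that $\rho$ is isotropic and orthogonal to $M^0$. So $\rho$ is proportional to $M^0$, and $\rho=0$ by Lemma 8 b).

Now take the coefficient of $t^{-2}$ in
$$
\dot Y=Y\times\Omega+\chi-\langle\Gamma,\chi\rangle\Gamma.
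$$
It gives $\alpha^2\langle M^0,\chi\rangle=0$. Thus $\Gamma^{(1)}=0$. Since 1 is not an eigenvalue of the $M$-block, $M^{(1)}=0$ as well.

b) The least odd order with a nonzero coefficient is an exponent, so it equals 3. This eigenvalue is simple, and its left eigenvector is $d\langle M,\Gamma\rangle$. The pairing of the left and right eigenvectors is nonzero, and it equals $c$.

c) The coefficient of order $k$ is uniquely determined by the preceding ones unless $k=2,3,4$. These three eigenvalues are simple. In each case the free constant is fixed by the value of the integral of weight $k$. So all coefficients are complex.

Put $\gamma=\Gamma^{(3)}$ and $\omega=JM^{(3)}$. By a), equations (1) and (2) give
$$
\begin{gathered}
2I\omega=I\omega\times\Omega^0+M^0\times\omega+\gamma\times\chi,\qquad\gamma=\gamma\times\Omega^0+\Gamma^0\times\omega,\\
\langle M^0,\omega\rangle+\langle\gamma,\chi\rangle=0,\qquad\langle I\omega,\Gamma^0\rangle+\langle M^0,\gamma\rangle=c.
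\end{gathered}
$$
The second equation gives $\gamma_-=0$, $\omega_-=\gamma_0$ and $\omega_0=3\gamma_+$. The third becomes $4B\gamma_+=0$. So $\gamma=\gamma_0f_0$.

Write $I_{ab}=\langle f_a,If_b\rangle$. The fourth equation and the $f_+$-component of the first are
$$
I_{++}\omega_++(I_{+-}-B)\gamma_0=c,\qquad(4I_{+-}+B)\omega_++(4I_{--}+\chi_+)\gamma_0=0.
$$
Since $I_{+0}=0$ and $I_{00}=B/2$, we have
$$
\begin{gathered}
\operatorname{tr}I=2I_{+-}-B/2,\qquad\langle\Gamma^0,I\chi\rangle=I_{++}\chi_+-BI_{+-},\\
I_1I_2+I_2I_3+I_3I_1=I_{+-}^2-I_{++}I_{--}-BI_{+-}.
\end{gathered}
$$
So the determinant of the linear system is $\Delta$. Cramer's rule gives $\Delta\gamma_0=-2c(\operatorname{tr}I+B)$, which is (20). $\square$

## 9. Invariant curves of a general body

**Lemma 10.** *Let $\mathcal C\subset X$ be an invariant curve over $K$. Then $\mathcal C$ is defined over $\mathbb C$. It is parametrized by an elliptic, trigonometric or rational solution of (1). The poles of this solution are as in Lemma 9, and at least one is of the second kind. In the trigonometric and rational cases, the solution tends to equilibria at the ends of the period strip or at $t=\infty$, respectively.*

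*Proof.* Let $\sigma$ be a local parameter at a place of $\mathcal C$ at infinity. The derivation $\delta$ extends to $K((\sigma))$ as $\partial+(\delta\sigma)\,d/d\sigma$.

Let $e>0$ be the least number for which $(\sigma^eM,\sigma^{2e}\Gamma)$ is regular. The value of this pair is a nonzero point of $X_0$. By Lemma 8 a), it is not an equilibrium. Comparing orders in (1), we find that $\delta\sigma/\sigma$ has order $-e$. Thus $e$ is an integer. Solving term by term, we get a series $t$ of order $e$ with $\delta t=1$.

The map $a\mapsto\sum_j(-t)^j\partial^ja/j!$ identifies $K$ with a field $\widetilde K$ of constants of $\delta$, and
$$
K((\sigma))=K((t^{1/e}))=\widetilde K((t^{1/e})).
$$
So Lemma 9 applies. In particular $e=1$, because $M$ and $\Gamma$ generate the function field.

Suppose all places at infinity are of the first kind. Then $\Gamma$ has no poles, so $\Gamma\in K^3$. The equation $\delta\Gamma=\Gamma\times\Omega$ at one such place gives $\Gamma=\pm i\Omega^0$. Hence $\delta\Gamma=0$, and $M\parallel M^0$ on $\mathcal C$. The first equation of (1) then gives $\Gamma\times\chi\parallel M^0$. Since $\langle M^0,\chi\rangle\ne0$, we get $\Gamma\times\chi=0$. Thus $\chi\parallel\Omega^0$ and $\langle M^0,\chi\rangle=0$, a contradiction.

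So some place is of the second kind, and its series has complex coefficients. The fields $K$ and $\mathbb C((t))$ are linearly disjoint over $\mathbb C$. Therefore $\mathcal C$ is defined over $\mathbb C$, and we take $K=\mathbb C$.

Consider the differential $dt$, dual to the vector field, on the compact smooth model of $\mathcal C$. It is regular and nonzero at the places at infinity. At a finite place where it is regular, $M$ and $\Gamma$ are holomorphic in $t$ by Cauchy's theorem. So $t$ is a local parameter there too.

Thus $dt$ has no zeros. Either the curve is elliptic and $dt$ is holomorphic, or the curve is rational and $dt$ is a multiple of $dz/z$ or of $dz$. The poles of $dt$ are finite points where the vector field vanishes. $\square$

*Proof of Theorem 2.* Invariant surfaces are excluded by Theorem 1. Suppose there is an invariant curve, and take the solution from Lemma 10. Its group of periods has rank 2, 1 or 0. Poles are counted modulo periods.

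*Step 1: $c=0$.* By Lemma 9, $\Gamma\,dt$ has no residues at the poles of the solution. In rank 1 it follows that $\Gamma$ has the same value at both ends of the strip. In rank 0 it follows that $\Gamma=\Gamma(\infty)+O(t^{-2})$.

So in every rank, the residues of $\Gamma_2\Gamma_3\,dt$ at the poles of the solution have sum zero. By (20),
$$
c\sum\frac{\operatorname{tr}I+B}{\Delta}\,\bigl(\Gamma^0_2\Omega^0_3+\Gamma^0_3\Omega^0_2\bigr)=0, \tag{21}
$$
where the sum runs over the poles of the second kind.

Suppose the sum vanishes. By the Note in Section 8, we may pass to $\chi=(1,0,0)$ in such a way that at least one term has type 1). Every term of this type equals
$$
\frac{4I_2\,(I_1+I_3-I_2)}{4I_2^2+2I_1I_2-4(I_1I_2+I_2I_3+I_3I_1)}.
$$
Let $(I_1,I_2,I_3)$ tend to $(10,15,6)$. This expression tends to infinity. For the types 2) and 3), $\Delta$ tends to $-936$ and $-1000$, so those terms stay bounded. This is a contradiction. Hence the sum in (21) is nonzero, and $c=0$.

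By Lemma 9 b), $M$ is odd and $\Gamma$ is even about each pole. So twice the difference of any two poles is a period. There are therefore at most 4, 2 or 1 poles, according to the rank. Let $r$ be the sum of the residues of $M$ at these poles.

*Step 2: rank 2.* Here $r=0$. Among the eight balances of the second kind, some $M^0_a$ occurs in $r$ and some $M_b^0$ does not. Applying the transposition $(a\,b)$ and subtracting, we get $M_a^0=M_b^0$. This is impossible, because $\Omega^0$ determines the direction of $\Gamma^0$ by (18).

*Step 3: rank 0.* Here $M=M^0/t$ and $\Gamma=\Gamma(\infty)+\Gamma^0/t^2$. Equations (1) and (2) give $\Omega^0\parallel\Gamma(\infty)$ and $\langle M^0,\Gamma(\infty)\rangle=0$. Thus $B=0$, a contradiction.

*Step 4: rank 1.* Since $M$ is odd, $r$ is proportional to the value of $M$ at an end of the strip. That end is an equilibrium, so $\Omega=\lambda\Gamma$ and $\langle M,JM\rangle=\lambda c=0$ there. Hence
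$$
\langle r,Jr\rangle=0. \tag{22}
$$
There are three possibilities.

- If $r=M_a^0$ or $r=2M_a^0$, then (22) gives $B=0$.
- If $r=M_a^0+M_b^0$ with $a\ne b$, then (22) holds for all such pairs. A pair of types 1) and 2) in the Example gives $-4(I_2+I_3)=0$.
- If $r=M_a^0+E$, with $E$ of the first kind, then $\langle M_a^0,\Omega_a^0\rangle+2\langle E,\Omega_a^0\rangle=0$ for all $a$. Adding these relations for the two balances of type 1) gives $-8I_2=0$.

Each is a contradiction, and the theorem follows. $\square$

## 10. Solutions in closed form

We use Kolchin's strongly normal extensions [15, Ch. VI]. They include the extensions generated by fundamental solutions of linear differential equations, and by Abelian functions of quadratures.

Only one property is needed, and it is part of the definition. Let $L/K$ be strongly normal, and let $L'$ be a differentially $K$-isomorphic copy of $L$ in a common extension. Then $LL'$ is generated over $L'$ by finitely many constants.

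**Definition 2.** A solution of (1) is given *in closed form* if its coordinates belong to the last field of a tower of differential fields
$$
\mathbb C=K_0\subset K_1\subset\dots\subset K_m,
$$
in which every step is strongly normal or has transcendence degree at most one.

This covers all classical functions in the sense of Painlevé and Umemura [21]. It also allows solving arbitrary algebraic differential equations of the first order at any step.

**Theorem 3.** *Consider a real or complex solution of (1) with $\langle\Gamma,\Gamma\rangle=1$.*

a) *Exclude the cases of Euler, Lagrange, Kowalevski and Goryachev–Chaplygin. Suppose that the solution does not lie on an algebraic curve, and that it is not a Hess–Appel'rot motion with $\langle M,\chi\rangle=0$. Then it is Zariski dense in its level variety, and it cannot be given in closed form.*

b) *For a general body, every nonconstant solution is Zariski dense in its level variety and cannot be given in closed form. This remains true if steps of transcendence degree two are also allowed.*

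*Proof.* Denote the solution by $z$. For a differential field $K\supset\mathbb C$ lying in a common extension with $z$, let $d(K)$ be the transcendence degree of $K(z)$ over $K$. The Zariski closure of $z$ over $\overline K$ is invariant and has dimension $d(K)$.

a) By Theorem 1, $d(K)\ne2$ for every $K$. Since $z$ does not lie on a curve, $d(\mathbb C)=3$. This is the density statement.

Suppose $d(K)=3$. A step of transcendence degree at most one lowers $d$ by at most one, so it does not lower it at all.

Now let $L/K$ be strongly normal. Choose a copy $L'$ of $L$ which is algebraically independent of $L(z)$ over $K$. Then $d(L')=3$. The field $LL'$ is obtained from $L'$ by adjoining constants one at a time. Hence $d(LL')=3$, and therefore $d(L)=3$.

So $d=3$ along the whole tower. A solution in closed form would have $d(K_m)=0$.

b) By Theorem 2, $d(K)\in\{0,3\}$ for every $K$. The same argument applies, and a step of transcendence degree two cannot lower $d$ either. $\square$

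The constant solutions are Staude's permanent rotations. So for almost every body these are the only motions in closed form, even if the Painlevé transcendents are admitted.

**Corollary.** *Outside the four integrable cases, no single level $X_{h,c}$ carries a nonconstant algebraic first integral. A two-dimensional invariant torus or separatrix in a level lies on an algebraic surface only in the Hess–Appel'rot case, and then it satisfies $\langle M,\chi\rangle=0$.*

*Proof.* The coefficients of the minimal polynomial of an algebraic integral are rational integrals. A nonconstant rational integral gives infinitely many invariant surfaces, while Theorem 1 allows only finitely many. For the second statement, apply Theorem 1 to the components of the Zariski closure. $\square$
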